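\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Cocone}{\mathsf{Cocone}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
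\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}

\title{Coherent diagrams of spectra in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define the type of homotopy coherent diagrams of spectra in homotopy type
theory, uniformly in the shape and with no axiom beyond univalence. The shape
may be any simplicial set whose simplices are numbered by decidable sets of
natural numbers. In particular, we obtain types of semisimplicial spectra and
of module spectra. The construction stores a diagram in a single family of
spectra over a power of a fixed acyclic type.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{homotopy coherent diagram} consists of objects, maps, homotopies
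between composites, homotopies between those, and so on. Describing such data
inside \emph{homotopy type theory} \cite{hottbook} is known as the problem of
\emph{infinite coherence} \cite{buchholtz}. For each numeral $n$ one can write
down the type of semisimplicial types with simplices of dimension less than
$n$, but the evident recursion on a variable $n$ does not close. Matching
objects need restriction maps, the restriction maps need a homotopy for their
composites, and that homotopy needs a further coherence. The published
solutions either truncate the types or change the type theory; see
\cite{altenkirch} for a recent account.

\emph{Spectra} are among the few infinite structures that homotopy type theory
does express, and they support a substantial synthetic theory \cite{vandoorn}.
Diagrams of spectra, however, run into the same recursion. This has kept out
of the theory $n$-cubes for variable $n$, presheaves of spectra on a general
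category, and notions defined through such presheaves, such as module spectra.

In this paper we solve the \emph{infinite coherence problem for spectra}.

The idea comes from Uemura's proof of normalization for $\infty$-type theories
\cite{uemura-normalization}. To avoid handling infinitely many coherences,
Uemura merges a diagram of $\infty$-toposes into a single one by \emph{Artin
gluing}. The components are then recovered by modalities subject to finitely
many axioms, the main one being \emph{orthogonality}. There the gluing takes
place in the metatheory and the modalities are postulated. We show that, for
spectra, enough of this mechanism can be \emph{constructed} inside type theory.
There is a pointed type $X$ over which coinduced families of spectra are
orthogonal to constant ones. A map of spectra can therefore be glued into one
family over $X$. Its source is the product of the family, and maps out of its
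target are cocones under the family. Iterating, we store an $m$-cube in a
family over $X^m$. The higher coherences of the cube are then carried by the
identity types of $X^m$, and we never have to write them down.

\subsection{Contributions}

We give closed definitions in homotopy type theory with the following
properties.
\begin{enumerate}
\item There is a family $\mathsf{SSp} : \N \to \U_1$ such that, for every
  numeral $n$, the type $\mathsf{SSp}(n)$ is provably equivalent to the usual
  type of semisimplicial spectra with simplices of dimension less than $n$
  (\Cref{cor:semisimplicial}). The same holds for diagrams on any primitive
  recursive sequence of finite posets (\Cref{thm:classification}).
\item There is a function $\mathsf{Dgm}$ from simplicial sets with numbered
  simplices to $\U_1$ such that, in every $\infty$-topos, $\mathsf{Dgm}(K)$
  classifies the coherent diagrams of spectra of shape $K^\op$
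  (\Cref{cor:simplicial}). Conditions such as additivity can be imposed, which
  gives a type of module spectra (\Cref{exm:modules}).
\end{enumerate}
No truncation hypothesis, choice principle, excluded middle or Whitehead
principle is used.

We do not solve the corresponding problem for diagrams of \emph{types}. Our
proof of orthogonality subtracts maps, so stability is essential to it. Also,
correctness is proved for numerals and in $\infty$-toposes. We do not develop
an internal theory of the resulting types for a variable shape.

\subsection{Organization}

\Cref{sec:spectra} recalls spectra and states the problem. In
\Cref{sec:fracture} we construct the type $X$, prove orthogonality, and show
how to read a cube off its gluing. \Cref{sec:diagrams} defines the type of
diagrams on a poset and proves it correct. \Cref{sec:results} passes from
posets to general shapes. Semisimplicial spectra serve as a running example.
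The definition itself consists of
\Cref{cst:X,cst:gluing,cst:partial,cst:diagrams}, which can be read on their
own. Two propositions of a standard nature are proved in
\Cref{app:stable,app:localization}.

\subsection{Preliminaries}

Our type theory is that of \cite{hottbook}, with univalent universes
$\U : \U_1 : \U_2$, natural numbers and pushouts. Pushouts serve only to build
the closed type $X$, so it suffices that $\U$ be closed under them up to
equivalence. Types in $\U$ are called \emph{small}. We write $[m]$ for
$\{0, \dots, m-1\}$. In the metatheory, ``$\infty$-category'' means
$(\infty,1)$-category and ``$\infty$-topos'' means Grothendieck
$\infty$-topos. We use basic facts about limits, Kan extensions and stable
$\infty$-categories \cite{htt,ha}.

\subsection{Related work}

Diagrams on graphs need no coherence and are treated by Avigad, Kapulkin and
Lumsdaine \cite{akl}. Diagrams on an externally fixed finite inverse category
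can be written out by hand \cite{shulman-inverse,kraus-sattler}. Uniform
constructions of semisimplicial types are known under uniqueness of identity
proofs \cite{herbelin,altenkirch}, in two-level type theory \cite{acks}, and in
displayed type theory \cite{dtt}. Simplicial type theory \cite{riehl-shulman}
postulates a directed interval instead. For spectra there is one notable
exception to the difficulty: by the stable Dold--Kan correspondence
\cite[Theorem 1.2.4.1]{ha}, simplicial spectra are equivalent to sequences of
spectra. This is special to the simplex category. We know of no earlier uniform
definition of diagrams of spectra of general shape.

The fracture and gluing theorem for modalities is due to Rijke, Shulman and
Spitters \cite{rss}. Its use for internalizing whole diagrams is due to Uemura
\cite{uemura-diagrams,uemura-normalization}. Our gluing is weaker than theirs
in that it is not fully faithful, and the recursion in \Cref{sec:diagrams} is
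arranged so that full faithfulness is never needed.

Trading higher structure for acyclic groups goes back to Kan and Thurston
\cite{kan-thurston}. Acyclic types were studied in type theory by Buchholtz,
de Jong and Rijke \cite{bjr}, and we borrow their Eckmann--Hilton argument in
\Cref{lem:acyclic}. The proof of orthogonality is an Eilenberg swindle along
commuting shifts, of the kind used by Mather \cite{mather}. The reduction of
general shapes to posets is a known technique
\cite{barwick-kan,cisinski,kraus-sattler}.

\section{Spectra}
\label{sec:spectra}

\subsection{Spectra in type theory}

\begin{definition}
A \emph{spectrum} $M$ consists of small pointed types $M_n$ for $n : \N$ and
pointed equivalences $e_n : M_n \simeq \Omega M_{n+1}$. We write $\Sp : \U_1$
for the type of spectra. An element of $\Hom(M,N)$ consists of pointed maps
$f_n : M_n \to N_n$ and identifications
$e_n \circ f_n = \Omega f_{n+1} \circ e_n$ of pointed maps.
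\end{definition}

The zero spectrum, pullbacks, fibers, and products $\prod_{i : I} M(i)$ over a
small type $I$ are formed levelwise. We write $M^I$ for the product of a
constant family and $\ev_i : \Hom(M^I, M)$ for its projections. For a family
$Z : I \to \Sp$ and a spectrum $C$ we put
\[
  \Cocone(Z, C) :\equiv \prod_{i : I} \Hom(Z(i), C).
\]

\subsection{Semantic setup}

By a \emph{model} we mean a contextual category with the structure of our type
theory. Let $\cE$ be its localization at the equivalences. By
\cite{kapulkin,apol-petrowitsch}, the $\infty$-category $\cE$ is locally
cartesian closed, and its slice $\cE_{/\Gamma}$ is presented by the types in
context $\Gamma$. The formers $\Sigma$, $\Pi$ and $=$ are interpreted by
composition, pushforward and diagonals. Moreover, $\Map(\Gamma, \U)$ is the
space of small objects of $\cE_{/\Gamma}$. Two kinds of models concern us. One
is the syntax, where maps and homotopies in $\cE$ are represented by terms and
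identifications. The others are the models presenting $\infty$-toposes
\cite{shulman-toposes}, where $\N$ is the coproduct of countably many copies of
the terminal object.

\begin{construction}
For $\Gamma \in \cE$, let $\mathcal{A}(\Gamma)$ be the $\infty$-category of
small pointed objects of $\cE_{/\Gamma \times \N}$. Let $s$ be its endofunctor
given by reindexing along the successor. We define $\cS(\Gamma)$ to be the
equalizer of the endofunctors $\id$ and $\Omega s$.
\end{construction}

In an $\infty$-topos, $\cS(\Gamma)$ is the usual $\infty$-category of small
spectrum objects of $\cE_{/\Gamma}$.

\begin{proposition}
\label{prop:stable}
The $\infty$-category $\cS(\Gamma)$ is stable. Its space of objects is
$\Map(\Gamma, \Sp)$, and its mapping spaces are the spaces of sections of the
types $\Hom(M,N)$. The levelwise constructions compute finite limits and right
adjoints to reindexing along small maps, and they commute with reindexing.
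\end{proposition}

The proof is in \Cref{app:stable}. Apply the proposition to the syntax, taking
for $\Gamma$ a context of generic spectra and maps. We obtain, in type theory,
an addition on $\Hom(M,N)$ with unit $0$ whose left and right translations are
equivalences. Composition is associative and distributes over addition, up to
identifications. We need no coherence between these identifications.

\subsection{The coherence problem}

\begin{definition}
Let $K$ be a simplicial set in the metatheory, for instance the nerve of a
category. Consider a class of diagrams $K^\op \to \cS(\Gamma)$, for varying
$\Gamma$, that is closed under equivalence and reindexing. A closed type $T$
\emph{classifies} the class if there is a \emph{universal} member
$K^\op \to \cS(T)$. This means that, for every $\Gamma$, reindexing it gives an
equivalence from $\Map(\Gamma, T)$ to the space of members over $\Gamma$.
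\end{definition}

Classifying types are unique up to equivalence. In the syntactic model, two
types that classify the same class are thus \emph{provably} equivalent.

\begin{problem}[Infinite coherence for spectra]
\label{prb:coherence}
Define in type theory, as a function of the shape, a type that classifies the
diagrams of spectra of that shape.
\end{problem}

\subsection{Running example}
\label{sec:example}

Let $\Dinj$ be the category of nonempty finite ordinals and strictly increasing
maps. Let $\Dinj^{<n}$ be its full subcategory on the ordinals with at most $n$
elements. For each numeral $n$, diagrams of shape $(\Dinj^{<n})^\op$ are
classified by a type $R_n$ that can be written out by hand:
\[
  R_0 \equiv \mathbf{1}, \qquad
  R_{n+1} \equiv \sum_{F : R_n} \sum_{A : \Sp} \Hom(A, M_n(F)),
\]
where $M_n(F)$ is the matching spectrum of the universal diagram. This is the
usual Reedy decomposition. The expression for $M_n$ is produced in the
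metatheory, separately for each $n$. \Cref{prb:coherence} asks for one family
over $\N$ whose values are the $R_n$.

\section{Fracture and gluing}
\label{sec:fracture}

\subsection{An acyclic type}

This subsection and the next two are internal to type theory.

\begin{construction}
\label{cst:X}
Let $H$ be the higher inductive type with a point $*$ and, for each $n : \N$, a
loop $t_n : {*} = {*}$ and an identification
\begin{equation}
  \label{eq:relation}
  t_{2n+1} \cdot t_{2n+2} = t_{2n+2} \cdot t_{2n+1} \cdot t_n .
\end{equation}
It is the cofiber of a self-map of a wedge of circles. Put
$H^0 :\equiv \mathbf{1}$ and $H^{k+1} :\equiv H^k \times H$. Let $X$ be the
sequential colimit of the types $H^k$ along the maps $x \mapsto (x, *)$. We
write $\iota_k : H^k \to X$ for the inclusions and $o : X$ for the point given
by $\iota_0$, and we put
\[
  Q(x) :\equiv (o = x) \qquad (x : X).
\]
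\end{construction}

\begin{lemma}
\label{lem:acyclic}
For every identity type $N$, the constant map $N \to (X \to N)$ is an
equivalence.
\end{lemma}
\begin{proof}
We first prove this for $H$, by showing that evaluation at $*$ has contractible
fibers. By path induction it is enough to consider the fiber over $\refl$ for
$N \equiv (a = a)$. It is the type of sequences $t_n : \refl_a = \refl_a$
equipped with identifications \eqref{eq:relation}. By Eckmann--Hilton and
cancellation, the $n$-th type of identifications is equivalent to
$t_n = \refl$. The fiber is therefore equivalent to
$\prod_n \sum_{t_n} (t_n = \refl)$, which is contractible.

The claim for $H^k$ follows by induction and currying. Finally, $X \to N$ is
the limit of the tower of the types $H^k \to N$. The maps of this tower commute
with the constant maps, so they are equivalences.
\end{proof}

\begin{lemma}
\label{lem:shift}
Let $k : \N$ and $x : H^k$, and put $y :\equiv \iota_{k+1}(x, *)$. Let
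$\theta : y = y$ be the image of $t_0$ under $h \mapsto \iota_{k+1}(x,h)$. One
can construct a type $R$ and an equivalence $Q(y) \simeq \Z \times R$ under
which $p \mapsto p \cdot \theta$ becomes $(n, r) \mapsto (n+1, r)$.
\end{lemma}
\begin{proof}
Consider the following permutations of $\Z^3$.
\begin{gather*}
  a(i,j,l) = (i+1, j, l), \quad
  b(i,j,l) = (i, j+1, l+i), \quad
  c(i,j,l) = (i, j, l+1), \\
  \alpha(i,j,l) = (l, j, i), \quad
  \beta(i,j,l) = (i, l, j + il).
\end{gather*}
They satisfy $ba = cab$, $a = \alpha c \alpha^{-1}$ and
$b = \beta c \beta^{-1}$. Define $u_0 = \id$, $u_{2n+1} = u_n \alpha$ and
$u_{2n+2} = u_n \beta$, and put $g_n = u_n c u_n^{-1}$. Conjugating $ba = cab$
by $u_n$ gives $g_{2n+2}\, g_{2n+1} = g_n\, g_{2n+1}\, g_{2n+2}$. Hence there
is a family of sets $S$ over $H$ with $S(*) = \Z^3$ in which transport along
$t_n$ is $g_n$. In particular, transport along $t_0$ is $c$.

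Let $\pi : X \to H$ be the projection to the coordinate added in $H^{k+1}$. We
have $\pi(o) = *$, and $\pi(\iota_{k+1}(x,h)) = h$ for all $h$. For $p : Q(y)$,
transport $(0,0,0)$ along $p$ in the family $S \circ \pi$, and let
$\lambda(p) : \Z$ be the last coordinate of the result. Then
$\lambda(p \cdot \theta) = \lambda(p) + 1$. So $p \mapsto p \cdot \theta$
restricts to equivalences between consecutive fibers of $\lambda$, and we take
for $R$ the fiber over $0$.
\end{proof}

\subsection{Orthogonality}

The next proposition replaces the axioms on modalities in
\cite{uemura-normalization}. We call the family $x \mapsto M^{Q(x)}$
\emph{coinduced} from $M$.

\begin{proposition}
\label{prop:orthogonality}
Let $M$ and $N$ be spectra.
\begin{enumerate}
\item The diagonal $M \to M^X$ is an equivalence.
\item The type $\prod_{x : X} \Hom(M^{Q(x)}, N)$ is contractible.
\end{enumerate}
\end{proposition}
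\begin{proof}
(1) Each $M_n$ is equivalent to a loop type, so \Cref{lem:acyclic} applies
levelwise.

(2) The type is the limit of the tower of the types
\[
  V_k :\equiv \prod_{x : H^k} \Hom(M^{Q(\iota_k x)}, N).
\]
We show that each map $V_{k+1} \to V_k$ is homotopic to the constant map at
$0$. The limit is then equivalent to
$\prod_k \sum_{v : V_k} (v = 0)$, which is contractible.

Let $v : V_{k+1}$ and $x : H^k$, and put $\varphi :\equiv v(x, *)$. It suffices
to construct an identification $\varphi = 0$. By \Cref{lem:shift} we may regard
$\varphi$ as a map $M^{\Z \times R} \to N$. Let $\tau$ be the endomorphism of
$M^{\Z \times R}$ with $\ev_{n,r} \circ \tau = \ev_{n+1,r}$. Transport along
$\theta$ acts on $\varphi$ by precomposition with $\tau$. Applying the
dependent function $v(x, -)$ to the loop $t_0$ therefore gives
\[
  \varphi \circ \tau = \varphi .
\]
Translations in $\Hom(M^{\Z \times R}, M)$ are equivalences. So, by recursion
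on $n$ in both directions, there are maps $\sigma_{n,r}$ in this type with
\[
  \sigma_{0,r} = 0, \qquad \sigma_{n+1,r} = \sigma_{n,r} + \ev_{n,r}.
\]
They are the components of an endomorphism $\sigma$ of $M^{\Z \times R}$.
Comparing components, we get $\tau \circ \sigma = \sigma + \id$. Hence
\[
  \varphi \circ \sigma
  = \varphi \circ \tau \circ \sigma
  = \varphi \circ \sigma + \varphi ,
\]
and cancellation gives $\varphi = 0$. All of this was constructed from $v$ and
$x$, so it defines the required homotopy.
\end{proof}

\subsection{Gluing}

\begin{construction}
\label{cst:gluing}
For $f : \Hom(A,B)$ we define a family $\Gl(f) : X \to \Sp$ by
\[
  \Gl(f)(y) :\equiv A^{Q(y)} \times_{B^{Q(y)}} B ,
\]
the pullback of $f^{Q(y)}$ along the diagonal.
\end{construction}

The gluing of $\id_A$ is the constant family at $A$. The gluing of $A \to 0$ is
the family coinduced from $A$. The evident map of arrows from $\id_A$ to
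$A \to 0$ induces the diagonals $A \to A^{Q(y)}$.

\begin{construction}
\label{cst:partial}
Put $X^0 :\equiv \mathbf{1}$ and $X^{m+1} :\equiv X^m \times X$, and index the
coordinates of $X^m$ by $[m]$. For a family $Z : X^m \to \Sp$ and a decidable
subset $K \subseteq [m]$, we define
\[
  Z^K(x) :\equiv \prod_{y : X^m} \ \prod_{h : \prod_{i \notin K} (y_i = x_i)} Z(y).
\]
Evaluation at $(x, \refl)$ gives $\varepsilon : Z^K(x) \to Z(x)$. For
$L \subseteq K$ we have a \emph{restriction map} $Z^K(x) \to Z^L(x)$, which
commutes with $\varepsilon$.
\end{construction}

\subsection{Fracturing cubes}

We now reason in the metatheory. Fix a model, an object $\Gamma$ and a numeral
$m$, and put $\cS_m = \cS(\Gamma \times X^m)$. Write $\delta : \cS_0 \to \cS_m$
for the functor that forms constant families.

An \emph{$m$-cube} is a contravariant functor $Y$ from the poset of subsets of
$[m]$ to $\cS_0$. For $K \subseteq [m]$ we define the cube $Y^K$ by
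$Y^K(L) = Y(L \cup K)$. It comes with a map $Y^K \to Y$. An $(m+1)$-cube $Y$ is
the same as a map of $m$-cubes $Y_1 \to Y_0$, where $Y_1(L) = Y(L \cup \{m\})$
and $Y_0(L) = Y(L)$.

\begin{construction}
The gluing is a pullback of composites of reindexing functors and their right
adjoints. So it interprets as an exact functor
$\Gl : \Fun(\Delta^1, \cS_m) \to \cS_{m+1}$. We define exact functors $\Phi_m$
from $m$-cubes to $\cS_m$ by
\[
  \Phi_0 Y = Y(\emptyset), \qquad
  \Phi_{m+1} Y = \Gl(\Phi_m Y_1 \to \Phi_m Y_0).
\]
They commute with reindexing in $\Gamma$ and take constant cubes to constant
families. The canonical map from $Y$ to the constant cube at $Y(\emptyset)$
thus induces a natural map $\rho : \Phi_m Y \to \delta Y(\emptyset)$.
\end{construction}

\begin{proposition}[Fracture]
\label{prop:fracture}
Let $Y$ be an $m$-cube.
\begin{enumerate}
\item For $K \subseteq [m]$ there is an equivalence
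  $\Phi_m(Y^K) \simeq (\Phi_m Y)^K$ over $\Phi_m Y$. For $L \subseteq K$, these
  equivalences take the map induced by $Y^K \to Y^L$ to the restriction map.
\item For every $C \in \cS_0$, composition with $\rho$ is an equivalence
  \[
    \Hom(Y(\emptyset), C) \simeq \Cocone(\Phi_m Y, C)
  \]
  of types over $\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $S \subseteq [m]$ and $M \in \cS_0$, let $E_S M$ be the right Kan extension
of $M$ from the vertex $S$. Its value at $L$ is $M$ if $S \subseteq L$, and $0$
otherwise. Every cube is a finite iterated extension of such cubes. Indeed,
suppose that $Y$ vanishes on a down-closed family $\mathcal{V}$ of subsets, and
let $S$ be minimal outside $\mathcal{V}$. Then the fiber of the unit
$Y \to E_S(Y(S))$ vanishes on $\mathcal{V} \cup \{S\}$. Starting from the empty
family, we reach the zero cube after $2^m$ steps.

By induction on $m$ and the observations after \Cref{cst:gluing}, we have
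\begin{equation}
  \label{eq:basic}
  \Phi_m(E_S M)(x) \simeq M^{\prod_{i \in S} Q(x_i)} .
\end{equation}
By the same induction, for $S' \subseteq S$ the canonical map
$E_{S'} M \to E_S M$ is sent to precomposition with the projection
$\prod_{i \in S} Q(x_i) \to \prod_{i \in S'} Q(x_i)$.

(1) Let $p$ be the projection that forgets the coordinates in $K$. Then
$Z^K = p^* p_* Z$, and $\varepsilon$ is the counit. By
\Cref{prop:orthogonality}(1), applied once for each coordinate in $K$, the
exact functor $p^*$ is fully faithful. So $\varepsilon$ is the coreflection
onto the image of $p^*$, and this image is a stable subcategory. To identify
$u : \Phi_m(Y^K) \to \Phi_m Y$ with the coreflection, we must check that its
source lies in the image of $p^*$ and that $p_* u$ is an equivalence. Both
conditions are closed under extensions in $Y$, so we may assume $Y = E_S M$.

In this case $Y^K = E_{S \setminus K} M$. By \eqref{eq:basic}, the source of
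$u$ does not depend on the coordinates in $K$. Put
$N = M^{\prod_{i \in S \setminus K} Q(x_i)}$. Then $p_* u$ is the map of powers
of $N$ induced by the projection
\[
  \sum_{y : X^K} \ \prod_{i \in S \cap K} Q(y_i) \longrightarrow X^K .
\]
The type $\sum_{y : X} Q(y)$ is contractible, so the domain of this projection
is equivalent to $X^{K \setminus S}$. By \Cref{prop:orthogonality}(1), the
diagonals from $N$ to both powers are equivalences. Hence $p_* u$ is an
equivalence.

For $L \subseteq K$, the two maps to be compared are maps over $\Phi_m Y$ into
the coreflection for $L$. Their common source does not depend on the
coordinates in $L$, so they are homotopic.

(2) Everything commutes with reindexing in $\Gamma$. It is therefore enough to
show that $\rho$ induces an equivalence from the mapping spectrum of
$Y(\emptyset)$ into $C$ to that of $\Phi_m Y$ into $\delta C$. Both are exact
in $Y$, so we may again assume $Y = E_S M$. If $S$ is empty, the claim is that
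$\delta$ is fully faithful, which was shown above. If $S$ contains an element
$i$, then $Y(\emptyset) = 0$. By \eqref{eq:basic}, the family $\Phi_m Y$ is
coinduced in the $i$-th coordinate. Apply \Cref{prop:orthogonality}(2) in the
context consisting of $\Gamma$ and the other coordinates, to all shifts of $C$.
It shows that the second mapping spectrum is zero as well.
\end{proof}

\section{Diagrams on posets}
\label{sec:diagrams}

\subsection{The recursion}

This subsection is internal to type theory. An \emph{order} is a decidable
strict partial order $\prec$ on $\N$ such that $i \prec j$ implies $i < j$. We
write $P_\infty$ for the resulting poset and $P_m$ for its restriction to
$[m]$, and we put $D_m :\equiv \{ i \mid i \prec m \} \subseteq [m]$.

\begin{construction}
\label{cst:diagrams}
Given an order, we define a type $T_m : \U_1$ and a function
$Z_m : T_m \to X^m \to \Sp$ by simultaneous recursion on $m : \N$. Let
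$T_0 :\equiv \mathbf{1}$, and let $Z_0$ be constant at the zero spectrum. Let
\[
  T_{m+1} :\equiv \sum_{F : T_m} \ \sum_{C : \Sp} \Cocone(Z_m(F)^{D_m}, C).
\]
For $(F, C, \kappa) : T_{m+1}$ and $x : X^m$, let $f_x$ be the composite
\[
  \fib(\kappa_x) \longrightarrow Z_m(F)^{D_m}(x)
  \xrightarrow{\ \varepsilon\ } Z_m(F)(x),
\]
and put $Z_{m+1}(F, C, \kappa)(x, y) :\equiv \Gl(f_x)(y)$.
\end{construction}

The recursion carries only a type and a family of spectra. It mentions no
restriction maps between different stages and no homotopies. The spectrum $C$
will be the cofiber of the map from the new vertex to its matching spectrum.

\begin{example}
An element of $T_1$ is a spectrum $C_0$, and $Z_1$ is the family coinduced from
$A :\equiv \Omega C_0$. If $0 \prec 1$, then $Z_1^{D_1}$ is constant at $A$. By
\Cref{prop:orthogonality}(1), a cocone under it is a map $A \to C$, whose fiber
is a spectrum over $A$. So $T_2$ is the type of maps of spectra. If
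$0 \not\prec 1$, then $Z_1^{D_1} \simeq Z_1$. By \Cref{prop:orthogonality}(2),
the type of cocones is contractible, and $T_2$ is the type of pairs of spectra.
\end{example}

\subsection{Classification}

We return to the metatheory and fix a model. A closed order in the model
\emph{represents} an order in the metatheory if the two agree at all numerals.
Primitive recursive orders are represented in every model, and in an
$\infty$-topos all orders are. We use the same notation for an order and its
representative.

For a diagram $F : P_m^\op \to \cS(\Gamma)$ we define an $m$-cube $Y_F$ by
\[
  Y_F(K) = \lim_{({\downarrow} K)^\op} F ,
\]
where ${\downarrow} K$ is the down-closure of $K$ in $P_m$. Thus
$Y_F(\{j\}) \simeq F(j)$.

\begin{lemma}
\label{lem:extension}
Let $F : P_m^\op \to \cS(\Gamma)$, and put $D = D_m$ and $M = Y_F(D)$.
\begin{enumerate}
\item The space of extensions $F'$ of $F$ to $P_{m+1}^\op$ is equivalent to the
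  space of pairs of an object $A = F'(m)$ and a map $A \to M$.
\item For such an extension, the map $(Y_{F'})_1 \to (Y_{F'})_0$ is equivalent
  to the composite $(Y_F)^D \times_M A \to (Y_F)^D \to Y_F$, where $M$ and $A$
  are regarded as constant cubes.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L \subseteq P_m$ be down-closed and contain $D$. A chain in
$L \cup \{m\}$ lies either in $L$ or in $D \cup \{m\}$. So the nerve of
$(L \cup \{m\})^\op$ is the pushout of the nerve of $L^\op$ and the cone
$(D^\op)^{\triangleleft}$ along the nerve of $D^\op$. For $L = P_m$ this gives
(1). In general it gives
$\lim_{(L \cup \{m\})^\op} F' \simeq (\lim_{L^\op} F) \times_M A$, naturally in
$L$. For $K \subseteq [m]$ we have
${\downarrow}(K \cup \{m\}) = {\downarrow}(K \cup D) \cup \{m\}$, and (2)
follows.
\end{proof}

\begin{theorem}
\label{thm:classification}
In every model, for every represented order and every numeral $m$, the type
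$T_m$ classifies the diagrams of shape $P_m^\op$. The universal diagrams
$\mathbf{F}_m$ can be chosen so that $\mathbf{F}_{m+1}$ extends the reindexing
of $\mathbf{F}_m$ along $T_{m+1} \to T_m$, and so that
\[
  Z_m \simeq \Phi_m(Y_{\mathbf{F}_m}) \quad \text{in } \cS(T_m \times X^m).
\]
\end{theorem}
\begin{proof}
We use induction on $m$ in the metatheory. The case $m = 0$ is immediate.
Suppose that $\mathbf{F}_m$ has been constructed. Put $Y = Y_{\mathbf{F}_m}$,
$D = D_m$ and $M = Y(D) \in \cS(T_m)$, and consider
\[
  T' = \sum_{F : T_m} \ \sum_{C : \Sp} \Hom(M(F), C).
\]
Over $T'$ we have a generic map $k : M \to C$. By \Cref{lem:extension}(1), the
map $\fib(k) \to M$ defines an extension $\mathbf{F}'$ of the reindexing of
$\mathbf{F}_m$.

We claim that $\mathbf{F}'$ is universal. Since $\mathbf{F}_m$ is, it is enough
to compare fibers over each $u : \Gamma \to T_m$. The lifts of $u$ to $T'$ form
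the space of maps out of $u^* M$. As $\cS(\Gamma)$ is stable, taking fibers is
an equivalence from this space to the space of maps into $u^* M$. By
\Cref{lem:extension}(1), the latter is the space of extensions of
$u^* \mathbf{F}_m$. The composite equivalence is given by reindexing
$\mathbf{F}'$, because reindexing is exact. This proves the claim.

By the induction hypothesis and \Cref{prop:fracture}(1), we have
$Z_m^D \simeq \Phi_m(Y^D)$ over $Z_m \simeq \Phi_m Y$. Since
$Y^D(\emptyset) = M$, \Cref{prop:fracture}(2) shows that $k \mapsto k \circ \rho$
is an equivalence $\Hom(M, C) \simeq \Cocone(Z_m^D, C)$. It induces an
equivalence $T' \simeq T_{m+1}$ over $T_m$. We define $\mathbf{F}_{m+1}$ by
transporting $\mathbf{F}'$ along it.

It remains to identify $Z_{m+1}$, which we may do over $T'$. There the cocone
$\kappa = k \circ \rho$ is the image under $\Phi_m$ of the map of cubes
$Y^D \to M \to C$. The fiber of this map of cubes is
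$Y^D \times_M \fib(k)$. Since $\Phi_m$ is exact, the map $f$ of
\Cref{cst:diagrams} is the image under $\Phi_m$ of
\[
  Y^D \times_M \fib(k) \longrightarrow Y^D \longrightarrow Y .
\]
By \Cref{lem:extension}(2), this composite is
$(Y_{\mathbf{F}'})_1 \to (Y_{\mathbf{F}'})_0$. Therefore
$Z_{m+1} = \Gl(f) \simeq \Phi_{m+1}(Y_{\mathbf{F}'})$.
\end{proof}

\begin{remark}
\label{rem:values}
The diagram can be read off from $Z_m$. By \Cref{prop:fracture}, we have
\begin{equation}
  \label{eq:values}
  \Cocone(Z_m^K, C) \simeq \Hom(Y_{\mathbf{F}_m}(K), C),
\end{equation}
compatibly with the restriction maps for $L \subseteq K$. In particular, the
value at $j$ is the spectrum that corepresents $\Cocone(Z_m^{\{j\}}, -)$.
Taking $K = [m]$ in \Cref{prop:fracture}(1), we also see that the homotopy
limit of the whole diagram is $\prod_{x : X^m} Z_m(x)$.
\end{remark}

\section{Coherence results}
\label{sec:results}

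\subsection{Sketches}

\begin{definition}
A \emph{sketch} is an order together with a decidable set $J$ of pairs $(L,K)$
of finite subsets $L \subseteq K \subseteq \N$. A diagram $F$ of shape
$P_m^\op$ or $P_\infty^\op$ \emph{satisfies} the sketch if
$Y_F(K) \to Y_F(L)$ is an equivalence for every $(L,K) \in J$ contained in its
shape.
\end{definition}

For $i \prec j$, the pair $(\{i\}, \{i,j\})$ says that $F(j) \to F(i)$ is an
equivalence. The pair $(\emptyset, \{j\})$ says that $F(j)$ is zero.

\begin{construction}
In type theory, let a sketch be given. We call $F : T_m$ \emph{valid} if, for
all $(L,K) \in J$ with $K \subseteq [m]$ and all $C : \Sp$, the map
\[
  \Cocone(Z_m(F)^L, C) \longrightarrow \Cocone(Z_m(F)^K, C)
\]
induced by restriction is an equivalence. This is a proposition. Let $\Mod_m$
be the type of valid elements of $T_m$. Let $\Mod_\infty$ be the type of
sequences of valid $F_m : T_m$ with identifications
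$\mathsf{pr}_1(F_{m+1}) = F_m$.
\end{construction}

\begin{theorem}
\label{thm:sketch}
Let a sketch in the metatheory be represented in a model.
\begin{enumerate}
\item For every numeral $m$, the type $\Mod_m$ classifies the diagrams of shape
  $P_m^\op$ that satisfy the sketch.
\item If the model presents an $\infty$-topos, then $\Mod_\infty$ classifies
  the diagrams of shape $P_\infty^\op$ that satisfy the sketch.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $u : \Gamma \to T_m$ correspond to a diagram $F$. By
\eqref{eq:values}, $u$ factors through $\Mod_m$ if and only if the following
holds for each relevant pair $(L,K)$: after any reindexing, the map
$Y_F(K) \to Y_F(L)$ induces an equivalence on maps into every spectrum. By the
Yoneda lemma, this says that the map is an equivalence.

(2) In an $\infty$-topos, products over $\N$ are countable products. So the
type of all compatible sequences is the limit of the tower of the $T_m$. By
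\Cref{thm:classification}, applying $\Map(\Gamma, -)$ gives the tower of the
spaces of diagrams $P_m^\op \to \cS(\Gamma)$, naturally in $\Gamma$. Its limit
is the space of diagrams on $P_\infty^\op$, because the nerve of $P_\infty$ is
the union of the nerves of the $P_m$. By (1), validity at all stages
corresponds to satisfying the sketch.
\end{proof}

\subsection{General shapes}

We attach posets with \emph{marked} inequalities to the shapes of interest.

For $\cC = \Dinj^{<n}$ or $\cC = \Dinj$, let $\mathrm{Ch}(\cC)$ be the poset of
chains $c_0 \to \dots \to c_r$ of non-identity maps, ordered by the subchain
relation. An inequality is marked if the two chains have the same last object.
Taking last objects gives a functor $\mathrm{Ch}(\cC) \to \cC$.

For a simplicial set $K$, let $P(K)$ be the poset of pairs $(S,u)$, where
$S \subseteq \N$ is finite and nonempty and $u : \Delta^S \to K$ is a simplex.
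The order is given by restriction. An inequality $(S,u) \le (S',u')$ is marked
if $\max S = \max S'$, or if $S'$ has two elements and $u'$ is degenerate.
Taking last vertices gives a map from the nerve of $P(K)$ to $K$.

\begin{proposition}
\label{prop:localization}
Let $\cS$ be an $\infty$-category. Restriction along these maps identifies
$\Fun(\cC^\op, \cS)$ and $\Fun(K^\op, \cS)$ with the $\infty$-categories of
diagrams on $\mathrm{Ch}(\cC)^\op$ and on $P(K)^\op$, respectively, that invert
the marked inequalities.
\end{proposition}

The proof is in \Cref{app:localization}. Call a simplicial set $K$
\emph{numbered} if each $K_n$ is a decidable subset of $\N$. This notion makes
sense in type theory. In an $\infty$-topos, every countable simplicial set of
the metatheory gives a closed numbered simplicial set, once its simplices have
been numbered.

\begin{corollary}
\label{cor:simplicial}
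In type theory there is a closed function $\mathsf{Dgm}$ from numbered
simplicial sets to $\U_1$ with the following property. In every $\infty$-topos
and for every countable simplicial set $K$, the type $\mathsf{Dgm}(K)$
classifies the diagrams of spectra of shape $K^\op$.
\end{corollary}
\begin{proof}
Code the elements $p$ of $P(K)$ by a decidable set of natural numbers $\#p$.
Each element has finitely many predecessors, so we may put
\[
  h(p) = \sum_{q \le p} 2^{\#q} .
\]
The function $h$ is injective and strictly increasing. Its image is decidable
because $h(p) > \#p$. Transport the order of $P(K)$ along $h$, and let the
numbers outside the image be incomparable with everything else. Let $J$ consist
of the pairs $(\{h(p)\}, \{h(p), h(q)\})$ for marked $p < q$ and the pairs
$(\emptyset, \{j\})$ for $j$ outside the image. We define $\mathsf{Dgm}(K)$ to
be $\Mod_\infty$ for this sketch.

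The sketch is primitive recursive in the data of $K$. So the sketch computed in
type theory represents the one computed in the metatheory. The diagrams that
satisfy it are the diagrams on $P(K)^\op$ that invert the marked inequalities,
extended by zero. We conclude by \Cref{thm:sketch}(2) and
\Cref{prop:localization}.
\end{proof}

\begin{example}
\label{exm:modules}
Let $R$ be a ring whose underlying set is a decidable subset of $\N$. Let $K$
be the nerve of the category whose objects are the free modules $R^n$ and whose
maps are matrices. For objects $a$ and $b$, consider in $P(K)$ the elements
\[
  p = (\{0,2\},\ a \to a \oplus b), \qquad q = (\{1,2\},\ b \to a \oplus b),
\]
and put $L = \{(\{0\}, a), (\{1\}, b)\}$. Add the pairs
$(L, L \cup \{p, q\})$ to the sketch of \Cref{cor:simplicial}. For a diagram
$G$ on $K^\op$, such a pair says that $G(a \oplus b) \to G(a) \times G(b)$ is
an equivalence. So $\Mod_\infty$ classifies the additive presheaves of spectra
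on finitely generated free $R$-modules. These are the module spectra over the
Eilenberg--Mac\,Lane spectrum of $R$ \cite[Section C.1.5]{sag}. In the
$\infty$-topos of spaces, we have thus defined the space of small objects of
the derived $\infty$-category of $R$.
\end{example}

\subsection{Running example}

\begin{corollary}
\label{cor:semisimplicial}
In type theory there is a closed family $\mathsf{SSp} : \N \to \U_1$ such that,
for every numeral $n$, the type $\mathsf{SSp}(n)$ is provably equivalent to the
type $R_n$ of \Cref{sec:example}. There is also a closed type that classifies
all semisimplicial spectra in every $\infty$-topos.
\end{corollary}
\begin{proof}
Number the elements of $\mathrm{Ch}(\Dinj)$ first by the size of the last
object, then by length, and then lexicographically. This is a linear extension
of the order, and $\mathrm{Ch}(\Dinj^{<n})$ is a finite initial segment of it,
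say with $m(n)$ elements. Let $J$ consist of the pairs $(\{i\}, \{i,j\})$ for
marked $i \prec j$. The sketch and the function $m$ are primitive recursive.
Put
\[
  \mathsf{SSp}(n) :\equiv \Mod_{m(n)} .
\]
Apply \Cref{thm:sketch}(1) and \Cref{prop:localization} to the syntactic model.
They show that $\mathsf{SSp}(n)$ and $R_n$ classify the same diagrams, so the
two types are provably equivalent. For the second assertion take
$\Mod_\infty$ and use \Cref{thm:sketch}(2).
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:stable}}
\label{app:stable}

The space of objects and the mapping spaces of an equalizer of
$\infty$-categories are the equalizers of the corresponding spaces. By
univalence, these are the spaces of sections of $\Sp$ and of $\Hom(M,N)$. The
functor $\Omega s$ commutes with finite limits, with reindexing, and with
pushforward along small maps. These operations therefore pass to the equalizer,
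where they are computed levelwise and still commute with reindexing.

In particular, $\cS(\Gamma)$ is pointed and has finite limits. By
\cite[Corollary 1.4.2.27]{ha}, it is stable as soon as its loop functor is an
equivalence. Consider the endofunctors
\[
  s'(M, e) = (sM, se), \qquad \Omega'(M, e) = (\Omega M, \Omega e),
\]
where $\Omega e : \Omega M \simeq \Omega \Omega s M$ is used as a structure map
without permuting the two loop coordinates. The structure maps $e$ give natural
equivalences $\id \simeq s' \Omega'$ and $\id \simeq \Omega' s'$. So $\Omega'$
is an equivalence.

The loop functor of $\cS(\Gamma)$ differs from $\Omega'$ by the transposition
of the two loop coordinates in the structure map. Its square therefore differs
from $\Omega' \Omega'$ by a cyclic permutation of three loop coordinates. This
permutation is a pointed self-map of $S^3$ of degree one, so it is homotopic to
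the identity. Since $\mathcal{A}(\Gamma)$ is cotensored over finite pointed
spaces, the homotopy gives a natural equivalence between the two squares. Hence
the square of the loop functor is an equivalence, and so is the loop functor.
\qed

\section{Proof of Proposition \ref{prop:localization}}
\label{app:localization}

Let $\pi : P \to \cC$ be a functor from a poset to a category. Call an
inequality \emph{vertical} if $\pi$ sends it to an identity. For $c \in \cC$,
let $P_c$ be the poset of elements over $c$ and vertical inequalities. For
$p \in P$ and $f : \pi p \to c$, let $P_{p,f} \subseteq P_c$ be the subposet of
those $q$ with $p \le q$ and $\pi(p \le q) = f$.

\begin{lemma}
\label{lem:criterion}
Suppose that all $P_c$ and all $P_{p,f}$ are weakly contractible. Then
restriction along $\pi$ identifies $\Fun(\cC^\op, \cS)$ with the
$\infty$-category of diagrams $P^\op \to \cS$ that invert the vertical
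inequalities.
\end{lemma}
\begin{proof}
The posets $P_{p,f}$ are the comma categories of the inclusion of $P_c$ in
$P \times_\cC \cC_{/c}$. So this inclusion is cofinal
\cite[Theorem 4.1.3.1]{htt}. Let $F$ invert the vertical inequalities. Its
restriction to $P_c^\op$ is a diagram of equivalences of weakly contractible
shape. It therefore has a limit, and all the projections are equivalences. It
follows that the pointwise right Kan extension $\pi_* F$ exists, and that
$(\pi_* F)(c) \to F(q)$ is an equivalence for every $q \in P_c$. So the counit
$\pi^* \pi_* F \to F$ is an equivalence. For $F = \pi^* G$, the unit
$G \to \pi_* \pi^* G$ is an equivalence too, by a triangle identity and because
every $P_c$ is nonempty.
\end{proof}

\begin{proof}[Proof of \Cref{prop:localization}]
For $P = \mathrm{Ch}(\cC)$, the marked inequalities are the vertical ones. The
poset $P_c$ has a least element, the one-object chain $c$. The poset $P_{p,f}$
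has a least element as well. It is $p$ if $f$ is an identity, and $p$ followed
by $f$ otherwise. So \Cref{lem:criterion} applies.

Next let $P = P(\Delta^r)$, and regard $\Delta^r$ as a poset. We check that
$P_{p,f}$ is weakly contractible. Let $\mathcal{F}$ be a finite subposet, and
choose a number $N$ larger than all the numbers occurring in $p$ and in
$\mathcal{F}$. For $q = (S,u)$, let $q^+$ be the extension of $q$ to
$S \cup \{N\}$ that sends $N$ to $c$. Then $p^+ \in P_{p,f}$, the map
$q \mapsto q^+$ is monotone on $\mathcal{F}$, and
\[
  q \le q^+ \ge p^+ \qquad (q \in \mathcal{F}).
\]
So $P_{p,f}$ is nonempty and the inclusion of every finite subposet is
null-homotopic, which proves the claim. The same argument, with $(\{N\}, c)$ in
place of $p^+$, shows that $P_c$ is weakly contractible.

The marked inequalities of $P(\Delta^r)$ are vertical. Conversely, suppose that
a diagram inverts the marked inequalities, and let $(S,u) \le (S',u')$ be
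vertical. Put $i = \max S$ and $j = \max S'$, and assume $i < j$, since
otherwise the inequality is marked. The inequalities between restrictions of
$u'$ given by $\{i\} \subseteq S$, $\{i\} \subseteq \{i,j\}$ and
$\{i,j\} \subseteq S'$ are all marked. By two-out-of-three, the diagram inverts
$(S,u) \le (S',u')$. \Cref{lem:criterion} now proves the proposition for
$K = \Delta^r$.

For general $K$, the set of $l$-simplices of the nerve of $P(K)$ is the
coproduct, over all chains $S_0 \subseteq \dots \subseteq S_l$, of the sets of
maps $\Delta^{S_l} \to K$. As a functor of $K$, this nerve therefore preserves
colimits and monomorphisms. Maps of simplicial sets preserve marked
inequalities, and every marked inequality of $P(K)$ is the image of a marked
inequality under some simplex $\Delta^r \to K$. Hence both $\infty$-categories
in the statement turn coproducts, pushouts along monomorphisms, and sequential
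unions in $K$ into limits. Induction over skeleta reduces the statement to the
case of simplices.
\end{proof}

\end{document}
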